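\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\hb}{\hspace*{\fill}$\Box$}
\newcommand{\LL}{{\bf L}}
\newcommand{\KK}{{\bf K}}
\newcommand{\sst}{{\rm ss}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\parindent0pt
\parskip1ex

\title{\bf The Harder-Narasimhan recursion and negative multiplicities in motives of moduli of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'omez and Lee conjectured that the motive of the moduli space of stable bundles on a curve, with coprime rank and degree and fixed determinant, is a direct sum of Tate twists of products of symmetric powers of the curve and copies of its Jacobian. This is known in ranks two and three. We show that it is false in general. For a very general curve of any genus at least five, it fails in rank $44$ and degree $25$, and for a positive proportion of all ranks and degrees. The proof treats the Harder-Narasimhan recursion as a factorization in a quantum torus. Two degenerations reduce certain multiplicities to a recursion in two variables, whose resolution displays a negative coefficient.
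\end{abstract}

\section{Introduction}

The cohomology of the moduli space $N(r,d)$ of stable bundles of rank $r$ and fixed determinant of coprime degree $d$ on a curve $C$ is governed by the Harder-Narasimhan recursion \cite{HN}, \cite{AB}. The recursion has a closed solution \cite{Za}, \cite{LR}, and it lifts to motives \cite{dB1}, \cite{BD}. The resulting formulas express $N(r,d)$ through the symmetric powers $C_k$ and the Jacobian $J$ of the curve, but only as alternating sums.

In small rank, the signs can be removed. The motive of $N(2,1)$ is a direct sum of Tate twists of motives of symmetric powers (see \cite{Th}, \cite{dB2}, \cite{Lee}, \cite{BGM}), and there is a matching semiorthogonal decomposition of the derived category \cite{TT}, \cite{Te}. G\'omez and Lee \cite{GL} found a formula without signs in rank three, which was lifted to Chow motives in \cite{FHP}. They conjectured that, in every rank, both the motive and the derived category decompose into pieces given by products of the $C_k$ and $J$. The motivic statement is recalled as Conjecture \ref{conj} below.

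The purpose of this paper is to disprove the motivic conjecture. The method comes from Reineke's work \cite{Re} on quiver moduli. There, the Harder-Narasimhan recursion is written as an ordered product in a noncommutative algebra, and is then resolved as a sum over polygons. In this form the recursion no longer refers to a particular category, so that bundles on curves of different genera can be compared with each other and with quivers.

For a very general curve of genus $g$, the classes of $J,C_1,\ldots,C_{g-1}$ are algebraically independent. Each product of these varieties therefore has a well-defined multiplicity in $N(r,d)$, and the conjecture requires all multiplicities to have nonnegative coefficients. Our first main result (Theorem \ref{top}) concerns the products of largest dimension. For $r/2<d<r$, no product of dimension greater than $(r-1)g-d$ occurs, and the multiplicities in dimension $(r-1)g-d$ obey a finite recursion of quiver type.

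The second main result (Theorem \ref{main}) exhibits a two-parameter family of these multiplicities which have a negative coefficient. In the smallest case, for $g\geq5$, the class of $J^{32}\times C_{g-2}^{10}\times C_{g-5}$ occurs in the class of $N(44,25)$ with the coefficient
$$\LL^{946g-965}\,(1-\LL+\LL^2)(1+\LL^6+\LL^{12}+\LL^{18}),$$
where $\LL$ is the Lefschetz class. Hence the conjectured decomposition does not exist even for rational Hodge structures. For each $g\geq 5$, the same happens for a positive proportion of all pairs $(r,d)$ (Corollary \ref{dense}). We make no claim about the conjecture on derived categories, where Tate twists are invisible.

Several ingredients have well-known antecedents. The quantum torus is used as in \cite{KS}, \cite{MR}. The operators $\Phi_Q$ of section \ref{hecke} are a numerical form of Hecke modifications, whose use for counting bundles appears in \cite{BGL}, \cite{Sch}. Proposition \ref{refl} is a version of the reflection symmetry of quiver moduli and wall-crossing diagrams (see \cite{GP}). Negative coefficients attached to the pair of integers $(2,3)$ were observed for quantum greedy bases in \cite{LLRZ}. What is new here is that such a configuration occurs inside the cohomology of $N(r,d)$.

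Section \ref{mult} defines the multiplicities. Section \ref{torus} treats the recursion and its resolution in the quantum torus, and section \ref{hecke} introduces the two operations we perform on it. The multiplicities of largest dimension are determined in section \ref{largest}, and the counterexamples are derived in section \ref{negative}. Section \ref{examples} contains examples and lists the cases which remain open.

\section{Symmetric powers and multiplicities}\label{mult}

Let $C$ be a smooth projective complex curve of genus $g\geq2$, with Jacobian $J$ and symmetric powers $C_k$; thus $C_0$ is a point. For coprime $r\geq2$ and $d$, we denote by $M(r,d)$ the moduli space of stable bundles of rank $r$ and degree $d$, and by $N(r,d)$ the subvariety of bundles with a fixed determinant. A variety is called standard if it is a finite product of copies of $J$ and of the $C_k$, $k\geq0$.

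\begin{conjecture}[\cite{GL}]\label{conj}
The rational Chow motive of $N(r,d)$ is a finite direct sum of Tate twists of motives of standard varieties.
\end{conjecture}

We test this in the Grothendieck ring of polarizable rational Hodge structures, tensored with ${\bf Q}$. Let $\LL$ be the class of ${\bf Q}(-1)$, and adjoin a square root $v$ of $\LL$, of weight one. The resulting ring is ${\cal H}[v^{\pm1}]$, where ${\cal H}$ is its part of weight zero. For a smooth projective variety $X$, we put
$$[X]=\sum_i[H^i(X,{\bf Q})],\qquad |X|=v^{-\dim X}[X].$$
Up to a sign in odd weights, $[X]$ is the Hodge characteristic. It therefore extends to a ring homomorphism from the dimensionally completed Grothendieck ring of varieties to ${\cal H}((v^{-1}))$. We use the notation
$$\KK={\bf Q}((v^{-1})),\qquad \{n\}=v^n-v^{-n},\qquad \{n\}!=\{1\}\{2\}\cdots\{n\}.$$
Limits are taken in the $v^{-1}$-adic topology.

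\begin{definition}
For $0\leq a\leq g$, let $e_a=v^{a-g}[\Lambda^{g-a}H^1(C,{\bf Q})]\in{\cal H}$, and let
$$P(t)=e_0+\sum_{a=1}^ge_a(t^a+t^{-a}).$$
Let $c_0=|J|$, let $c_a=|C_{g-a}|$ for $1\leq a\leq g$, and let $c_a=0$ for $a>g$.
\end{definition}

Note that $e_g=c_g=1$. We call $C$ Hodge general if the Mumford-Tate group of $H^1(C,{\bf Q})$ is ${\rm GSp}_{2g}$. A very general curve has this property, by \cite[7.5]{De} and the fact that the monodromy group of the universal curve is ${\rm Sp}_{2g}({\bf Z})$.

\begin{lemma}\label{basis}
\begin{enumerate}
\item For every standard variety $S$, the class $|S|$ is a polynomial in $c_0,\ldots,c_{g-1}$ with coefficients in ${\bf N}[v^{\pm1}]$.
\item We have
\begin{equation}\label{change}
\begin{split}
e_0&=c_0-(v+v^{-1})c_1+2c_2,\\
e_a&=c_a-(v+v^{-1})c_{a+1}+c_{a+2}\qquad(1\leq a\leq g).
\end{split}
\end{equation}
\item If $C$ is Hodge general, then $c_0,\ldots,c_{g-1}$ are algebraically independent over $\KK$.
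\end{enumerate}
\end{lemma}

\proof The fibres of the Abel-Jacobi map and the Riemann-Roch theorem give
\begin{equation}\label{rr}
|C_k|=|C_{2g-2-k}|+\frac{\{k-g+1\}}{\{1\}}\,c_0\qquad(k\geq g),
\end{equation}
where $|C_l|=0$ for $l<0$. This proves the first part. Macdonald's formula \cite{Mac} reads
$$(1-vt)(1-v^{-1}t)\sum_{k\geq0}|C_k|\,t^k=t^gP(t).$$
Comparing the coefficients of $t^{g-a}$, and using (\ref{rr}) for $k=g$, we obtain the second part.

For Hodge general $C$, the Grothendieck ring of the tensor category generated by $H^1(C,{\bf Q})$ is the representation ring of ${\rm GSp}_{2g}$. This is the polynomial ring over ${\bf Z}[\LL^{\pm1}]$ in the exterior powers $\Lambda^1,\ldots,\Lambda^g$. Thus $e_0,\ldots,e_{g-1}\in{\cal H}$ are algebraically independent over ${\bf Q}$, and hence over $\KK$. Since (\ref{change}) is unitriangular, the third part follows. \hb

We now recall the recursion. For $\alpha=(r,d)$ with $r>0$, let $\mu(\alpha)=d/r$. For a sequence $\alpha_*=(\alpha_1,\ldots,\alpha_s)$ of such pairs $\alpha_i=(r_i,d_i)$, let
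$$\langle\alpha_*\rangle=2\sum_{i<l}(r_id_l-r_ld_i).$$
We call $\alpha_*$ a HN type for $\alpha$ if $\sum_i\alpha_i=\alpha$ and $\mu(\alpha_1)>\ldots>\mu(\alpha_s)$. If the polygon of partial sums of $\alpha_*$ lies above its chord, then $-\langle\alpha_*\rangle$ is four times the area between them. In particular, $\langle\alpha_*\rangle\leq0$ for HN types, and for fixed $\alpha$ only finitely many HN types have $\langle\alpha_*\rangle$ above a given bound.

Let $\beta_{r,d}$ be $v^{(1-g)r^2}$ times the class of the stack of semistable bundles of rank $r$ and degree $d$. The following statement combines the Harder-Narasimhan stratification with the formula for the class of the stack of all bundles. It is taken from \cite[Section 6]{BD} and \cite[Section 2]{MR}, rewritten in our normalization.

\begin{theorem}\label{hn}
For all $r\geq1$ and $d\in{\bf Z}$, we have
\begin{equation}\label{rec}
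b_r:=\frac{P(v)P(v^3)\cdots P(v^{2r-1})}{\{r\}!\,\{r-1\}!}=\sum_{\alpha_*}v^{\langle\alpha_*\rangle}\beta_{\alpha_1}\cdots\beta_{\alpha_s},
\end{equation}
where $\alpha_*$ runs over the HN types for $(r,d)$. This holds in every genus; for the projective line, $P=1$.
\end{theorem}

From now on, we regard $e_0,\ldots,e_g$ as indeterminates, and $c_0,\ldots,c_g$ as a second system of linear coordinates defined by (\ref{change}). The identity $P(v)=c_0$ holds formally, since (\ref{change}) is equivalent to
$$P(t)=c_0+(t+t^{-1}-v-v^{-1})\Big(c_1+\sum_{a\geq1}c_{a+1}(t^a+t^{-a})\Big).$$
By induction on $r$, the recursion (\ref{rec}) defines a form $\beta_{r,d}\in\KK[e_0,\ldots,e_g]$ of degree $r$, which is divisible by $c_0$. The infinite sums converge, because at each step the degree of $\beta_{r,d}$ in $v$ is bounded independently of $d$. These forms specialize to the classes considered above.

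\begin{definition}\label{defm}
Let $r\geq2$ and $d$ be coprime. For $n=(n_0,\ldots,n_g)\in{\bf N}^{g+1}$ with $\sum_an_a=r-1$, we define the multiplicity $m_n\in\KK$ by
$$\{1\}\beta_{r,d}=c_0\sum_nm_n\,c_0^{n_0}\cdots c_g^{n_g},$$
and we put $S_n=J^{n_0}\times C_{g-1}^{n_1}\times\ldots\times C_0^{n_g}$.
\end{definition}

\begin{proposition}\label{test}
We have $|N(r,d)|=\sum_nm_n|S_n|$. Suppose that $C$ is Hodge general, and that $[N(r,d)]$ is a finite sum of classes $\LL^i[S]$ with $S$ standard. Then all $m_n$ belong to ${\bf N}[v^{\pm1}]$.
\end{proposition}

\proof In the coprime case, the stack of semistable bundles has class $[M(r,d)]/(\LL-1)$, and $\dim M(r,d)=r^2(g-1)+1$. Hence $\{1\}\beta_{r,d}$ specializes to $|M(r,d)|$. The $r$-torsion of $J$ acts trivially on the rational cohomology of $N(r,d)$ by \cite{HN}, so that $|M(r,d)|=c_0|N(r,d)|$. The class $c_0=v^g+\ldots$ is invertible in ${\cal H}((v^{-1}))$, and the first claim follows.

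The $|S_n|$ are pairwise distinct monomials in $c_0,\ldots,c_{g-1}$, since $n_g$ is determined by the other entries of $n$. The second claim thus follows from parts 1 and 3 of Lemma \ref{basis}. \hb

Conjecture \ref{conj} implies the hypothesis on $[N(r,d)]$ in this proposition. So does its analogue in the Grothendieck ring of varieties, completed or not.

\section{The quantum torus and the HN recursion}\label{torus}

Let $R$ be a commutative $\KK$-algebra. We consider formal sums
$$F=\sum_{r\geq0,\ d\in{\bf Z}}F_{r,d}\,z^{(r,d)}$$
with coefficients in $R$, in which only finitely many $d$ occur for each $r$. They form an $R$-algebra with the multiplication
$$z^{(r,d)}z^{(r',d')}=v^{2(rd'-r'd)}z^{(r+r',d+d')}.$$
The sums whose part of rank $r=0$ equals $1$ form a group ${\cal G}$. The slopes of $F\in{\cal G}$ are the numbers $d/r$ with $r>0$ and $F_{r,d}\neq0$.

\begin{definition}
For $F\in{\cal G}$, we define elements $F^\sst_\alpha\in R$, by induction on the rank, through
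\begin{equation}\label{rec2}
F_\alpha=\sum_{\alpha_*}v^{\langle\alpha_*\rangle}F^\sst_{\alpha_1}\cdots F^\sst_{\alpha_s},
\end{equation}
where $\alpha_*$ runs over the HN types for $\alpha$.
\end{definition}

All these sums are finite. Equivalently, $F$ is the product, in order of decreasing slope, of its slope factors $1+\sum_{\mu(\alpha)=\mu}F^\sst_\alpha z^\alpha$, and this is the only factorization of $F$ of that shape.

The next statement is the resolution of \cite[Theorem 5.1]{Re}. We include a short proof in the present setting.

\begin{proposition}\label{res}
For $F\in{\cal G}$, we have
$$F^\sst_\alpha=\sum_{\alpha_*}(-1)^{s-1}v^{\langle\alpha_*\rangle}F_{\alpha_1}\cdots F_{\alpha_s}.$$
Here $\alpha_*$ runs over all sequences of pairs of positive rank with sum $\alpha$, such that $\mu(\alpha_1+\ldots+\alpha_i)>\mu(\alpha)$ for $1\leq i<s$.
\end{proposition}

\proof Let $U$ be the inverse of the product of the slope factors of $F$ of slope greater than $\mu(\alpha)$. Let $\pi$ be the projection onto the terms of positive rank and slope greater than $\mu(\alpha)$. Then $U=1+\pi(U)$ and $\pi(UF)=0$, which gives
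$$U=1-\pi\big(U(F-1)\big).$$
Moreover, $F^\sst_\alpha=(UF)_\alpha=(U(F-1))_\alpha$. Substituting the displayed equation repeatedly into this expression yields the formula. \hb

Two further properties allow us to simplify $F$ without changing a given coefficient $F^\sst_\alpha$.

\begin{lemma}\label{local}
Let $F=F'F''$ in ${\cal G}$.
\begin{enumerate}
\item If all slopes of $F'$ are at least $\mu$, then $F^\sst_\alpha=(F'')^\sst_\alpha$ for $\mu(\alpha)<\mu$.
\item If all slopes of $F''$ are at most $\mu$, then $F^\sst_\alpha=(F')^\sst_\alpha$ for $\mu(\alpha)>\mu$.
\end{enumerate}
\end{lemma}

\proof The elements with slopes in a given interval form a subgroup of ${\cal G}$, which contains the slope factors of each of its members. In the first case, we may therefore multiply $F'$ by the slope factors of $F''$ of slope at least $\mu$, and factorize the result using only slopes at least $\mu$. The remaining factors of $F''$ are untouched, and uniqueness of the factorization gives the claim. The second case is symmetric. \hb

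Now suppose that $R$ is graded, with $\KK$ in degree zero, and let $\ell:{\bf Z}^2\rightarrow{\bf Z}$ be linear. For homogeneous $\rho\in R$, we call $\deg\rho-\ell(\alpha)$ the defect of the term $\rho z^\alpha$.

\begin{lemma}\label{degen}
Assume that all terms of $F\in{\cal G}$ have nonnegative defect, and let $\overline F$ be the part of defect zero. Then $F^\sst_\alpha z^\alpha$ is the sum of $\overline F^\sst_\alpha z^\alpha$ and terms of positive defect.
\end{lemma}

\proof The defect is additive under multiplication, so this follows from Proposition \ref{res}. \hb

\section{Hecke operators and reflections}\label{hecke}

\begin{definition}
For a Laurent polynomial $Q\in R[t^{\pm1}]$ and $r\geq0$, write
$$Q_r(t)=\prod_{i=1}^{2r}Q(v^{2r+1-2i}t)=\sum_aQ_{r,a}t^a.$$
We define an $R$-linear operator $\Phi_Q$ termwise by $\Phi_Q(z^{(r,d)})=\sum_aQ_{r,a}z^{(r,d+a)}$.
\end{definition}

\begin{lemma}\label{phi}
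The operator $\Phi_Q$ is an algebra endomorphism, and $\Phi_{QQ'}=\Phi_Q\Phi_{Q'}$.
\end{lemma}

\proof By the multiplication rule, the first claim amounts to
$$Q_r(v^{-2r'}t)\,Q_{r'}(v^{2r}t)=Q_{r+r'}(t).$$
Both sides are the product of the $Q(v^ut)$ over all odd integers $u$ with $|u|<2r+2r'$. The second claim is clear. \hb

For $Q\in R[t]$ with $Q(0)=1$, there is a unique power series $\Delta_Q(t)=\sum_a\Delta_{Q,a}t^a$ with constant term $1$ such that
$$\Delta_Q(vt)=Q(t)\,\Delta_Q(v^{-1}t).$$
For $Q=1+t$, this is the quantum exponential
\begin{equation}\label{exp}
E(t)=\sum_{m\geq0}\frac{v^{-m(m-1)/2}}{\{m\}!}\,t^m=\sum_{m\geq0}\frac{v^{m^2}}{[{\rm GL}_m]}\,t^m.
\end{equation}
We abbreviate $E=E(z^{(1,0)})\in{\cal G}$.

\begin{proposition}\label{refl}
Let $Q\in R[t]$ with $Q(0)=1$, and write $\Phi_Q(E)=G\cdot E$.
\begin{enumerate}
\item The series $G$ is supported on $r\leq2d$, and $G_{2d,d}=\Delta_{Q,d}$.
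\item For $0<r<2d$, we have $\Phi_Q(E)^\sst_{r,d}=\Phi_Q(E)^\sst_{2d-r,d}$.
\end{enumerate}
\end{proposition}

\proof We work with arbitrary formal series supported on ${\bf N}^2$, and give the pairs $(0,d)$ the slope $\infty$. Factorizations in order of decreasing slope exist and are unique here too, by induction on $r+d$. Put $\Delta=\Delta_Q(z^{(0,1)})$. Since
$$\Delta_Q(v^{2r}t)/\Delta_Q(v^{-2r}t)=Q_r(t),$$
we have $\Phi_Q(E)=\Delta^{-1}E\Delta$. Thus $\Delta G=E\Delta E^{-1}$.

In the same way, $Ez^{(0,a)}E^{-1}=\sum_r u_{a,r}z^{(r,a)}$, where
$$\sum_ru_{a,r}t^r=\frac{E(v^{2a}t)}{E(v^{-2a}t)}=\prod_{i=1}^{2a}(1+v^{2a+1-2i}t).$$
This is a palindromic polynomial of degree $2a$. Hence $\Delta G$, and with it $G$, is supported on the cone $0\leq r\leq2d$. Moreover, $\Delta G$ is fixed by the linear map
$$T:z^{(r,d)}\mapsto z^{(2d-r,d)}.$$
On series supported on this cone, $T$ reverses products, and it reverses the order of slopes. By uniqueness, it therefore permutes the slope factors of $\Delta G$.

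These factors are $\Delta$, of slope $\infty$, followed by the slope factors of $G$. The latter are the factors of $\Phi_Q(E)$ of positive slope. This proves the second part. It also shows that the factor of $G$ of slope $1/2$ is $T(\Delta)=\Delta_Q(z^{(2,1)})$. As $G$ has no smaller slope, this factor consists of the terms of $G$ with $r=2d$, which proves the first part. \hb

\section{Multiplicities of largest dimension}\label{largest}

We give $e_a$ and $c_a$ the weight $a$; this is unrelated to the weights of Hodge theory. Since $\beta_{r,d}$ is a form of degree $r$, no information is lost by setting $e_0=1$. Let
$$p(t)=1+e_1t+\ldots+e_gt^g.$$
The coefficient $\Phi_p(E)^\sst_{r,d}$ is homogeneous of weight $d$.

\begin{proposition}\label{face}
Let $0<d<r$, and set $e_0=1$. Then $\beta_{r,d}$ is the sum of $\Phi_p(E)^\sst_{r,d}$ and terms of weight greater than $d$.
\end{proposition}

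\proof Let $R$ be the quotient of $\KK[e_1,\ldots,e_g]$ by the monomials of weight greater than $d$, graded by weight. We have to prove that $\beta_{r,d}=\Phi_p(E)^\sst_{r,d}$ in $R$. The idea is to obtain the recursion for $C$ by applying a Hecke operator to the recursion for the projective line.

The element $P-1\in R[t^{\pm1}]$ is nilpotent. We can thus write $\log P=\sum_a\tau_at^a$, with $\tau_a=\tau_{-a}$, and define
$$Q(t)=\exp\Big(\frac{\tau_0}2+\sum_{a>0}\tau_at^a\Big)\in R[t].$$
Then $P(t)=Q(t)Q(t^{-1})$, so that
\begin{equation}\label{value}
Q_{r'}(1)=P(v)P(v^3)\cdots P(v^{2r'-1})\qquad\mbox{for all }r'.
\end{equation}

{\it Step 1: approximation.} For $N\geq1$, put
$$B^{(N)}=E(z^{(1,N)})E(z^{(1,N-1)})\cdots E(z^{(1,-N)}),\qquad F^{(N)}=\Phi_Q(B^{(N)}).$$
The semistable bundles on the projective line are the ${\cal O}(i)^{\oplus m}$, with automorphism group ${\rm GL}_m$. By (\ref{exp}), the coefficient $B^{(N)}_{r',d'}$ is therefore a partial sum of the right hand side of (\ref{rec}) in genus zero. Hence it has degree at most zero in $v$, and it converges to $1/(\{r'\}!\{r'-1\}!)$ as $N\rightarrow\infty$. Using (\ref{value}), we see that
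$$F^{(N)}_{r',d'}=\sum_aQ_{r',a}B^{(N)}_{r',d'-a}$$
converges to $b_{r'}$, and that its degree in $v$ is bounded independently of $N$ and $d'$.

We claim that $(F^{(N)})^\sst_{r',d'}$ converges to $\beta_{r',d'}$, again with degree bounded independently of $N$ and $d'$. This follows by induction on $r'$, comparing (\ref{rec2}) with (\ref{rec}). Indeed, the bound is inherited because $\langle\alpha_*\rangle\leq0$. Given the bound, only finitely many HN types contribute modulo any fixed power of $v^{-1}$, independently of $N$.

{\it Step 2: degeneration.} Write $B^{(N)}=B'B''$, where
$$B'=E(z^{(1,N)})\cdots E(z^{(1,1)}),\qquad B''=E(z^{(1,0)})\cdots E(z^{(1,-N)}).$$
Since $Q$ contains no negative power of $t$, all slopes of $\Phi_Q(B')$ are at least $1$. As $d<r$, Lemmas \ref{phi} and \ref{local} give
$$(F^{(N)})^\sst_{r,d}=\Phi_Q(B'')^\sst_{r,d}.$$
We apply Lemma \ref{degen} with $\ell(r',d')=d'$. All terms of $B''$ have nonnegative defect, and its part of defect zero is $E$.

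Every monomial in $\tau_0$ has positive weight. For $a>0$, every monomial in $\tau_a$ has weight at least $a$, and the part of weight exactly $a$ is the coefficient of $t^a$ in $\log p$. Consequently, $Q-p$ is a sum of terms $\rho t^a$ with $\rho$ of weight greater than $a$. It follows that all terms of $\Phi_Q(B'')$ have nonnegative defect, and that its part of defect zero is $\Phi_p(E)$.

Since $R$ vanishes in weights greater than $d$, we obtain $(F^{(N)})^\sst_{r,d}=\Phi_p(E)^\sst_{r,d}$ for all $N$. Step 1 now finishes the proof. \hb

Dualizing and twisting by line bundles, we may assume $r/2<d<r$ whenever $r\geq3$.

\begin{theorem}\label{top}
Let $r/2<d<r$ be coprime, and let $n$ be as in Definition \ref{defm}.
\begin{enumerate}
\item If $\dim S_n>(r-1)g-d$, then $m_n=0$.
\item If $\dim S_n=(r-1)g-d$, then $m_n$ is the coefficient of $e_1^{n_1}\cdots e_g^{n_g}$ in
$$\{1\}\,\Phi_p(E)^\sst_{2d-r,\,d}.$$
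\end{enumerate}
\end{theorem}

\proof We have $\dim S_n=(r-1)g-\sum_aan_a$, and the last sum is the weight of $c_0^{n_0+1}c_1^{n_1}\cdots c_g^{n_g}$. By (\ref{change}), each $e_a$ is the sum of $c_a$ and terms of higher weight. By Proposition \ref{face}, the form $\beta_{r,d}$ has no monomials in the $e_a$ of weight less than $d$. Hence it has no such monomials in the $c_a$ either, and its part of weight $d$ has the same coefficients in both coordinate systems. Propositions \ref{face} and \ref{refl} identify this part. \hb

\section{Negative multiplicities}\label{negative}

In this section, we assume $g\geq5$, and study the monomials of Theorem \ref{top} which involve only $e_2$ and $e_5$. A second degeneration reduces them to the following series.

\begin{definition}
For $j\geq1$ and $k\geq0$, let $\varepsilon_{j,k}$ be the coefficient of $y^k$ in $\prod_{i=1}^{12j}(1+v^{2(12j+1-2i)}y)$, and let
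$$h(j,k)=\frac{v^{-3j(j-1)/2}}{\{3\}\{6\}\cdots\{3j\}}\;\varepsilon_{j,k}.$$
Over $\KK[x,y]$, we put
$$H=1+\sum_{j\geq1,\ k\geq0}h(j,k)\,x^jy^k\,z^{(6j,\,3j-2k)},$$
and we define $h^\sst(j,k)\in\KK$ by $H^\sst_{6j,\,3j-2k}=h^\sst(j,k)\,x^jy^k$.
\end{definition}

\begin{proposition}\label{second}
Let $j,k\geq1$ with $2k<3j$. Then the coefficient of $e_2^{11j-k}e_5^j$ in $\Phi_p(E)^\sst_{6j,\,27j-2k}$ equals $h^\sst(j,k)$.
\end{proposition}

\proof We may replace $p$ by $e_0+e_2t^2+e_5t^5$, with an indeterminate $e_0$. The coefficients of rank $m$ of $\Phi_p(E)$ are then forms of degree $2m$ in $e_0,e_2,e_5$, and so are the $\Phi_p(E)^\sst_{m,d}$. For $m=6j$, the monomial in question becomes $e_0^ke_2^{11j-k}e_5^j$. We now dehomogenize differently, setting $e_2=1$, $e_5=x$ and $e_0=y$.

The map $z^{(r,d)}\mapsto z^{(r,d-4r)}$ is an automorphism which preserves the order of slopes. It sends $\Phi_p(E)$ to $\Phi_Q(E)$, where
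$$Q=t^{-2}p=1+xt^3+yt^{-2}.$$
We thus have to find the coefficient of $x^jy^k$ in $\Phi_Q(E)^\sst_{6j,\,3j-2k}$. We do this over $R=\KK[x,y]/(x,y)^{j+k+1}$.

Split $\log Q$ into the terms with positive powers of $t$ and the remaining terms, and exponentiate. This gives a factorization $Q=Q^+Q^-$ with $Q^+\in1+tR[t]$ and $Q^-\in R[t^{-1}]$. Both factors are combinations of monomials $x^ay^bt^{3a-2b}$, and
\begin{equation}\label{cong}
Q^+\equiv1+xt^3\pmod y,\qquad Q^-\equiv1+yt^{-2}\pmod x.
\end{equation}
Write $\Phi_{Q^+}(E)=G\cdot E$. By Lemma \ref{phi}, we have
$$\Phi_Q(E)=\Phi_{Q^-}(G)\,\Phi_{Q^-}(E).$$
All slopes of the second factor are at most zero. Since $3j-2k>0$, Lemma \ref{local} allows us to replace $\Phi_Q(E)$ by $\Phi_{Q^-}(G)$.

We apply Lemma \ref{degen} with $\deg x=6$, $\deg y=0$ and $\ell(r,d)=r$. Every term of $G$ is a multiple of some $x^ay^bz^{(r,3a-2b)}$, and Proposition \ref{refl} gives $r\leq6a-4b$. Its defect $6a-r$ is thus nonnegative, and vanishes only if $b=0$ and $r=2(3a-2b)$. By Proposition \ref{refl} and (\ref{cong}), the part of $G$ of defect zero is
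$$\Delta_{1+xt^3}(z^{(2,1)})=\sum_{a\geq0}\frac{v^{-3a(a-1)/2}}{\{3\}\{6\}\cdots\{3a\}}\,x^az^{(6a,3a)}.$$
The last equality is (\ref{exp}) with $v$ replaced by $v^3$.

The operator $\Phi_{Q^-}$ preserves ranks, and the terms of $Q^-$ involving $x$ raise the defect. By (\ref{cong}), the part of $\Phi_{Q^-}(G)$ of defect zero is therefore the image of the displayed series under $\Phi_{1+yt^{-2}}$. This image is $H$. The term $x^jy^kz^{(6j,3j-2k)}$ has defect zero, so Lemma \ref{degen} gives the claim. \hb

The resolved recursion now determines the two leading coefficients of $h^\sst(j,k)$. Put
$$q(j,k)=3j^2+2k^2-24jk.$$

\begin{lemma}\label{lead}
Let $j,k\geq1$ with $j\leq4k$ and $k\leq6j$. Then
$$h^\sst(j,k)=v^{-q(j,k)}\big(1+O(v^{-4})\big).$$
\end{lemma}

\proof For $0\leq b\leq12a$, the polynomial $\varepsilon_{a,b}$ is the $b$-th elementary symmetric function of $v^{2(12a-1)},v^{2(12a-3)},\ldots,v^{-2(12a-1)}$. It thus equals $v^{2b(12a-b)}(1+O(v^{-4}))$. The other factor of $h(a,b)$ is $v^{-3a^2}(1+O(v^{-6}))$. Hence
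$$h(a,b)=v^{-q(a,b)}\big(1+O(v^{-4})\big)\qquad(0\leq b\leq12a),$$
and $h(a,b)=0$ for $b>12a$.

We apply Proposition \ref{res} to $H$. The term with $s=1$ contributes $h(j,k)$. Any other term belongs to a decomposition $(j,k)=\sum_{i=1}^s(j_i,k_i)$ in ${\bf N}^2$, with $\alpha_i=(6j_i,3j_i-2k_i)$ and
$$\langle\alpha_*\rangle=-24\sum_{i<l}(j_ik_l-j_lk_i).$$
The intermediate vertices of its polygon lie strictly above the chord. So $\langle\alpha_*\rangle$ is negative, and hence at most $-24$. The term therefore has degree at most $-24-\sum_iq(j_i,k_i)$ in $v$.

It remains to show that $\sum_iq(j_i,k_i)\geq q(j,k)$. We use the identity
$$q(a,b)=\Big(3-\frac{12k}j\Big)a^2+\Big(2-\frac{12j}k\Big)b^2+12jk\Big(\frac aj-\frac bk\Big)^2.$$
The first two coefficients are nonpositive by assumption. The last summand is nonnegative, and vanishes at $(a,b)=(j,k)$. Since $\sum_ij_i^2\leq j^2$ and $\sum_ik_i^2\leq k^2$, the inequality follows. \hb

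\begin{theorem}\label{main}
Let $g\geq5$. Let $j,k$ be positive integers such that $\gcd(3j,2k)=1$ and $j/4\leq k<3j/2$, and put
$$r=48j-4k,\qquad d=27j-2k.$$
Then $r$ and $d$ are coprime, and the multiplicity of
$$S_n=J^{36j-3k-1}\times C_{g-2}^{11j-k}\times C_{g-5}^{j}$$
in $N(r,d)$ is
$$m_n=v^{1-q(j,k)}\big(1-v^{-2}+O(v^{-4})\big).$$
Consequently, if $C$ is Hodge general, the cohomology of $N(r,d)$ is not a direct sum of Tate twists of the cohomologies of standard varieties. In particular, Conjecture \ref{conj} is false.
\end{theorem}

\proof We have $2d-r=6j$ and $d\equiv3j-2k\pmod{6j}$. The number $3j-2k$ is odd and prime to $3j$, so $\gcd(r,d)=1$. The assumptions also give $r/2<d<r$.

The nonzero entries of $n$ are $n_0=36j-3k-1$, $n_2=11j-k$ and $n_5=j$. They add up to $r-1$, and $2n_2+5n_5=d$. Thus $\dim S_n=(r-1)g-d$. Theorem \ref{top} and Proposition \ref{second} yield
$$m_n=\{1\}\,h^\sst(j,k).$$
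Since $\{1\}=v(1-v^{-2})$, the formula for $m_n$ follows from Lemma \ref{lead}. It shows that $m_n$ has a coefficient $-1$, and Proposition \ref{test} gives the last two claims. \hb

\begin{corollary}\label{dense}
There is a constant $\delta>0$ with the following property. For every Hodge general curve of genus $g\geq5$ and all sufficiently large $T$, Conjecture \ref{conj} fails for at least $\delta T^2$ coprime pairs $(r,d)$ with $0<d<r\leq T$.
\end{corollary}

\proof The pairs $(j,k)$ with $\gcd(3j,2k)=1$ have positive density in the sector $j/4\leq k<3j/2$, and the linear map $(j,k)\mapsto(r,d)$ is injective. \hb

\remark Since $|M(r,d)|=c_0|N(r,d)|$, the same pairs $(r,d)$ are counterexamples for the moduli spaces with varying determinant.

\section{Examples and open cases}\label{examples}

We first compare the formulas with the known cases. In rank two, (\ref{rec}) gives $\beta_{2,1}=b_2-b_1^2/\{2\}$. Hence
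$$|N(2,1)|=\frac{P(v^3)-P(v)}{\{1\}\{2\}}=|C_{g-1}|+\sum_{a=1}^{g-1}(v^{3a}+v^{-3a})\,|C_{g-1-a}|,$$
which is the familiar decomposition.

If $r=2d-1$, the expression in Theorem \ref{top} has rank one, and equals the coefficient of $t^d$ in $p(vt)p(v^{-1}t)$. For $N(3,2)$, this is $e_1^2+(v^2+v^{-2})e_2$. The terms of dimension $2g-2$ are therefore $C_{g-1}^2$, with multiplicity $1$, and $J\times C_{g-2}$, with multiplicity $v^2+v^{-2}$. This agrees with the formula of \cite{GL}, once $C_g$ is rewritten using (\ref{rr}).

The smallest case of Theorem \ref{main} is $j=k=1$, that is, $(r,d)=(44,25)$. Here Proposition \ref{res} for $H$ has a single term, so the multiplicity of $S_n=J^{32}\times C_{g-2}^{10}\times C_{g-5}$ is known exactly:
$$m_n=\{1\}\,h(1,1)=\frac{\{1\}\{24\}}{\{2\}\{3\}}=(v^2-1+v^{-2})(v^{18}+v^6+v^{-6}+v^{-18}).$$
We have $\dim N(44,25)=1935(g-1)$ and $\dim S_n=43g-25$. Multiplying $m_n$ by $v^{1892g-1910}$, we obtain the coefficient stated in the introduction.

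The origin of the sign can be described in the language of quivers, although the proof does not need this. The form $q$ is the Tits form of a valued quiver with two vertices, carrying fields of degrees $3$ and $2$ over a finite ground field. The orders of their general linear groups contribute factors $1-\LL^{-3i}$ and $1-\LL^{-2i}$ to the denominator of the count of representations. Passing from the stack to the moduli space multiplies this count by $\LL-1$. No vertex of degree one is present to cancel this factor, and its second term survives.

Several questions are not decided by our argument. It requires the gaps $2$ and $3$ between the exponents of $1+e_2t^2+e_5t^5$, and so says nothing in genus at most four. All our counterexamples have even rank and slope slightly below $4/7$. We do not determine whether Conjecture \ref{conj} holds in odd rank or in degree one, nor whether $44$ is the smallest rank in which it fails. Finally, the multiplicity computed above takes the positive value $4$ at $v=1$, so it gives no obstruction to a semiorthogonal decomposition of the derived category of $N(44,25)$ into categories of standard varieties. If such a decomposition exists for a very general curve of genus at least five, it has no counterpart for motives.

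\end{document}
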